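\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{keydef}{Key Definition}

\newcommand{\chiD}{\chi_D}
\newcommand{\chiDl}{\chi_D^{\ell}}
\newcommand{\vph}{\varphi}

\title{Proper Distinguishing Colorings from a Single Path\\ in Graphs with Girth at Least 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston proved that every connected graph with girth at least 5, other than
$C_6$, has a proper coloring with $\Delta+1$ colors that no nontrivial
automorphism preserves. We give a short proof: color any path on four vertices
alternately with the two largest colors, and finish greedily. With a little
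more work the method also handles lists, which answers a question of Cranston.
\end{abstract}

\section{Introduction}

Our graphs are finite and simple, and $\Delta$ denotes the maximum degree.
Colors are positive integers, and a vertex coloring is \emph{proper} if the
ends of each edge get different colors. A coloring is \emph{distinguishing} if
no automorphism but the identity preserves the color of every vertex. The
\emph{distinguishing chromatic number} $\chiD(G)$ is the least $k$ such that
$G$ has a proper distinguishing coloring with $k$ colors.

Collins and Trenk~\cite{CT}, who defined this parameter, bounded it by
$2\Delta$ for connected graphs and by $\Delta+1$ for trees. They conjectured
that the bound for trees extends to girth at least 5. Alikhani and
Soltani~\cite{AS} treated the bipartite case, and Cranston~\cite{Cranston}
settled the conjecture as follows.

\begin{thm}[Cranston]
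\label{mainthm}
Every connected graph $G\ne C_6$ with girth at least 5 satisfies
$\chiD(G)\le\Delta+1$.
\end{thm}

Stars attain this bound, and neither $C_6$ nor girth 4 can be allowed, since
$\chiD(C_6)=4$ and $\chiD(K_{\Delta,\Delta})=2\Delta$. Brause, Kalinowski,
Pil\'sniak, and Schiermeyer~\cite{BKPS} extended the theorem to graphs with no
induced 4-cycle. Their proof invokes Theorem~\ref{mainthm} for the
triangle-free case.

Cranston's proof takes a minimal counterexample through eight claims. It
reduces to regular graphs, treats diameters 3 and 2 separately, and narrows the
cubic case, using a catalogue of vertex-transitive graphs, to the Petersen and
Heawood graphs, which are colored by hand. We replace all of this by one
coloring rule, which works for every graph in the theorem that is not a star.
No outside result is needed.

Several ingredients are borrowed. The greedy procedure below,
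Lemma~\ref{mainlem}, and Observation~\ref{obs} are versions of those
in~\cite{Cranston}, which build on~\cite{CT}. An alternately colored path on
four vertices appears in the step of~\cite{Cranston} that bounds the diameter,
where it must be placed under a condition on distances. The idea of first
fixing a component of the subgraph induced by a few color classes is used for
claw-free graphs in~\cite{BKPS}. Our new step is to color the neighbors of the
two ends of the path \emph{before} those of its two middle vertices. This keeps
both colors of the path off all its outside neighbors, wherever the path lies.

\begin{keydef}
Let $G$ be connected with girth at least 5, and suppose that some of its
vertices are properly colored. Let $u$ be a colored vertex and $U$ its set of
uncolored neighbors. A vertex of $U$ is \emph{private} if its only colored
neighbor is $u$. To \emph{process} $u$, we color the vertices $v\in U$ one at a
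time, each with the smallest color that is not \emph{forbidden}. The forbidden
colors are
\begin{itemize}
\item[(i)] the colors on neighbors of $v$, and
\item[(ii)] if $v$ is private, the colors already given to private vertices
of $U$.
\end{itemize}
Since $G$ has no triangle, $U$ is independent, so coloring one vertex of $U$
does not affect whether another is private. Since $G$ is connected, we can
start from a proper coloring of any nonempty set $S$ and process vertices until
all of $G$ is colored. The result, which is proper by~(i), is a \emph{greedy
extension} from $S$.
\end{keydef}

\begin{lem}
\label{mainlem}
If an automorphism $f$ preserves a greedy extension from $S$ and fixes each
vertex of $S$, then $f$ is the identity.
\end{lem}

\begin{proof}
Suppose that $f$ fixes each vertex colored before $u$ is processed. By
induction, it suffices to show that $f$ fixes each vertex of $U$. Now $f$
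permutes the private vertices of $U$, and these get distinct colors, so it
fixes them all. Any other $v\in U$ has two neighbors fixed by $f$, and both are
also adjacent to $f(v)$. As $G$ has no 4-cycle, $f(v)=v$.
\end{proof}

\section{Main Result}

We first record how many colors a greedy extension can forbid.

\begin{obs}
\label{obs}
In a greedy extension from a path with at least two vertices, at most $\Delta$
colors are forbidden to each vertex $v$ off the path. If exactly $\Delta$ are,
then no two neighbors of $v$ share a color.
\end{obs}

\begin{proof}
Each processed vertex already has a colored neighbor, so $|U|\le\Delta-1$.
Hence at most $1+(\Delta-2)$ colors are forbidden to a private vertex. Any
other vertex, which has at most $\Delta$ neighbors, is subject only to~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
If $G$ has no path on four vertices, then $G$ is a star, and we give its
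$\Delta+1$ vertices distinct colors. Otherwise, let $P=abcd$ be any such path.
By the girth condition, $P$ is induced. Color $a$ and $c$ with $\Delta$, and
color $b$ and $d$ with $\Delta+1$. Form a greedy extension $\vph$ from $P$,
starting by processing
\[
a,\ d,\ b,\ c
\]
in this order; see Figure~\ref{fig}. The point of the order is that \emph{each
of these four vertices is nonadjacent to at most one earlier one}. By
Observation~\ref{obs}, $\vph$ uses only the colors $1,\dots,\Delta+1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=0.8pt]
\foreach \n/\x/\col/\ord in
  {a/0/{\Delta}/first, b/2.6/{\Delta+1}/third,
   c/5.2/{\Delta}/fourth, d/7.8/{\Delta+1}/second}
{
  \node[circle, draw, minimum size=7mm, inner sep=0pt] (\n) at (\x,1.4) {$\n$};
  \node at (\x,2.05) {\footnotesize $\col$};
  \node[draw, rounded corners, minimum width=16mm, minimum height=7mm]
    (U\n) at (\x,0) {\footnotesize \ord};
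  \draw (\n) -- (U\n);
}
\draw (a) -- (b) -- (c) -- (d);
\draw[dashed] (Ua.south) to[bend right=22] (Uc.south);
\draw[dashed] (Ub.south) to[bend right=22] (Ud.south);
\draw[dashed] (Ua.south) to[bend right=32] (Ud.south);
\end{tikzpicture}
\caption{The path $P$ and the sets colored in the first four steps. Edges
between two sets can occur only along a dashed arc, and they form a
matching.\label{fig}}
\end{figure}

\begin{claim}
\label{clm1}
If $v\notin P$ has a neighbor on $P$, then at most $\Delta-2$ colors are
forbidden to $v$, apart from the colors of its neighbors on $P$.
\end{claim}

Say that $v$ is colored while $u\in P$ is processed. If $v$ is private, the
claim holds because $|U|\le\Delta-1$. Otherwise only (i) applies, so it
suffices to show that at most $\Delta-2$ neighbors of $v$ off $P$ are colored
before $v$.

Let $x$ be such a neighbor. As $U$ is independent, $x$ was colored while an
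earlier vertex $u'\in P$ was processed. The vertices $u$ and $u'$ are
nonadjacent, since otherwise $uvxu'$ is a 4-cycle. So our order leaves at most
one choice for $u'$. Further, $v$ and $u'$ have at most one common neighbor, so
there is at most one choice for $x$. This suffices when $\Delta\ge3$. When
$\Delta=2$, no $x$ exists: otherwise $u=d$ and $u'=a$, so $abcdvx$ is a 6-cycle
and $G=C_6$. This proves the claim.

\begin{claim}
\label{clm2}
Every automorphism $f$ that preserves $\vph$ fixes each vertex of $P$.
\end{claim}

Let $H$ be the subgraph induced by the vertices colored $\Delta$ or $\Delta+1$.
By Claim~\ref{clm1}, each vertex off $P$ with a neighbor on $P$ gets a color in
$\{1,\dots,\Delta-1\}$. Thus $P$ is a component of $H$. By
Observation~\ref{obs}, a vertex off $P$ colored $\Delta+1$ has at most one
neighbor colored $\Delta$. So $b$ is the only vertex colored $\Delta+1$ that
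has degree 2 in $H$. Hence $f(b)=b$, so $f$ maps $P$ to itself and does not
reverse it. This proves the claim.

\medskip
By Claim~\ref{clm2} and Lemma~\ref{mainlem}, $\vph$ is distinguishing.
\end{proof}

We close with an extension, which is not needed for Theorem~\ref{mainthm}. Let
$\chiDl(G)$ be the least $k$ such that, whenever each vertex $v$ is given a
list $L(v)$ of $k$ colors, $G$ has a proper distinguishing coloring from these
lists. For connected graphs with girth at least 5, Cranston~\cite{Cranston}
proved $\chiDl(G)\le\Delta+2$ and asked whether $\Delta+1$ suffices. The answer
was known for trees~\cite{CT,FGHSW} and for cycles~\cite{BMG}. In general it is
yes, with the one necessary exception.

\begin{thm}
\label{listthm}
Every connected graph $G\ne C_6$ with girth at least 5 satisfies
$\chiDl(G)\le\Delta+1$.
\end{thm}

\begin{proof}
Fix lists of size $\Delta+1$. In a greedy extension, each vertex now takes the
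smallest color in its list that is not forbidden. The proofs of
Lemma~\ref{mainlem}, Observation~\ref{obs}, and Claim~\ref{clm1} depend neither
on which allowed color is taken nor on how $P$ is colored, so all three still
hold. In particular, a greedy extension from $P$ never runs out of colors.

\medskip\noindent
\textbf{Case 1: There is a path $P=abcd$ and a color
$\beta\in L(a)\cap L(c)$.}
Choose $\alpha\in L(b)\setminus\{\beta\}$, and let $X$ be the set of vertices
other than $b$ that are adjacent to $a$ or $c$. If some vertex of $X$ has
$\alpha$ in its list, take that vertex as $d$, exchanging the names of $a$ and
$c$ if necessary, and put $\gamma=\alpha$. Otherwise choose any
$\gamma\in L(d)\setminus\{\beta\}$. Either way, each list on $X$ contains at
most two colors of the set $\{\alpha,\beta,\gamma\}$.

Rename the colors so that $\alpha$ is the largest, $\beta$ is second, and
$\gamma$ is third if $\gamma\ne\alpha$. Color $a,b,c,d$ with
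$\beta,\alpha,\beta,\gamma$, and extend greedily, processing $a,d,b,c$ first.
For $v\notin P$, Claim~\ref{clm1} gives two facts.
\begin{itemize}
\item[(a)] If $v\in X$, then $v$ is not colored $\gamma$. Indeed, $L(v)$ has at
least $\Delta-1$ colors smaller than all colors on $P$, and at most $\Delta-2$
of these are forbidden.
\item[(b)] If $v$ has a neighbor on $P$ colored $\alpha$, then $v$ is not
colored $\beta$. Indeed, either $\gamma=\alpha$ or the only neighbor of $v$ on
$P$ is $b$, so all its neighbors on $P$ are colored $\alpha$ or $\beta$. Hence
at most $\Delta-2$ colors smaller than $\beta$ are forbidden, while $L(v)$ has
at least $\Delta-1$ such colors.
\end{itemize}
A vertex off $P$ takes $\alpha$ only if the other $\Delta$ colors in its list
are forbidden. So by Observation~\ref{obs} and~(b), $b$ is the only vertex
colored $\alpha$ with two neighbors colored $\beta$, and its only such
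neighbors are $a$ and $c$. Thus a color-preserving automorphism fixes $b$ and
maps each of the sets $\{a,c\}$ and $X$ to itself. By (a) it fixes $d$. Since
$d$ is adjacent to $c$ but not to $a$, it fixes these two as well. Now apply
Lemma~\ref{mainlem}.

\medskip\noindent
\textbf{Case 2: There is no such path.}
Then any two vertices with a common neighbor have disjoint lists, unless both
have degree 1. Choose a vertex $w$ and a color $\alpha\in L(w)$. Color the
other vertices in order of nonincreasing distance from $w$. Each avoids
$\alpha$ and the colors on its neighbors, and each vertex of degree 1 also
avoids the colors on other vertices of degree 1 with the same neighbor. At its
turn, every vertex has an uncolored neighbor closer to $w$, so it must avoid at
most $1+(\Delta-1)$ colors, and a color is available. Finally, color $w$ with
$\alpha$.

This coloring is proper, only $w$ has color $\alpha$, and no two vertices with
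a common neighbor share a color. So a color-preserving automorphism fixes $w$,
and it fixes each neighbor of every vertex that it fixes. Since $G$ is
connected, it is the identity.
\end{proof}

Cranston~\cite{Cranston} also asked about online list coloring and
correspondence coloring. We leave those questions open.

\end{document}
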